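# A short proof of Shapiro's persistence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro proved that the quotient by forms of degree $d$ with large repeated linear factors can have Hilbert function of order $d^{n-1}$ on a long interval where Fröberg's series vanishes. We give a short proof that uses neither inverse systems nor asymptotic expansions. The elements of low degree in the ideal satisfy one differential equation, and no nonzero solution is divisible by a high power of a general linear form. The argument works for every $d$ and gives all constants in closed form.

## 1. The theorem and what is new

Let $S=\mathbb C[x_1,\dots,x_n]$, where $n\ge2$, and put $N=n-1$. Fröberg's conjecture [3] predicts that the quotient by $r$ general forms of degree $d$ has Hilbert series
$$G_{n,d,r}(z)=\left[\frac{(1-z^d)^r}{(1-z)^n}\right]_+ .$$
The brackets mean truncation at the first non-positive coefficient.

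Fix nonzero linear forms $L_1,\dots,L_r$, and consider the ideals
$$I=(L_1^{d-a_1}H_1,\dots,L_r^{d-a_r}H_r),\qquad 0\le a_i\le d,\quad 0\ne H_i\in S_{a_i}. \tag{1}$$
Let $T=\mathbb C[X_1,\dots,X_n]$ be the ring of polynomial functions on $S_1$, where $X_j$ is the coefficient of $x_j$. Let $P_i=[L_i]\in\mathbb P(S_1)$.

Throughout, $B\in T_k$ is a nonzero form vanishing to order at least $m\ge1$ at each $P_i$. We assume $r\ge2$ and put
$$\sigma=\frac km,\qquad R=r^{1/N},\qquad \rho=\frac R{R-1},\qquad \eta=\frac{R-\sigma}{\sigma(R-1)}.$$
These numbers satisfy
$$\rho+\eta=1+\rho/\sigma. \tag{2}$$

**Theorem 1** (Shapiro [5, Theorem 1.1]). *Assume $2\le\sigma<R$ and $0\le\varepsilon<\eta$. There are constants $d_0$, $c>0$, $c'>0$ and $1<\lambda_-<\lambda_+<2$, depending only on $n,r,k,m,\varepsilon$, with the following property. If $d\ge d_0$, then every ideal (1) with all $a_i\le\varepsilon d$ satisfies*
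$$[z^q]G_{n,d,r}=0,\qquad \operatorname{HF}_{S/I}(q)\ge c\,d^{n-1}$$
*for all integers $q\in[\lambda_-d,\lambda_+d]$. The sum of these Hilbert-function values is at least $c'd^n$.*

### Previous work

Theorem 1 is the main result of [5]. It gives a negative answer to Problem F of Fröberg, Lundqvist, Oneto and Shapiro [4].

Shapiro's proof passes to the dual of $(S/I)_q$ and compares it with a linear system of fat points by the Emsalem–Iarrobino correspondence [2]. For each $q$ it constructs a subsystem from a suitable power of $B$ and estimates the residual degree. It then expands Fröberg's coefficients asymptotically, uniformly on a compact interval.

I know of no other proof of the general theorem. Wang [6] uses an inverse-system witness to obtain a related obstruction for six forms in four variables, and proves finer results for five ternary forms. For pure powers, Boij and Lundqvist [1] had earlier used inverse systems to show that the quotient can survive beyond the predicted degree.

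### What is new

We work inside $S/I$ with the single integer $p=\lfloor\rho d\rfloor$. Fröberg's series has ended by degree $p$, whereas the $p$-th power of a linear form still multiplies injectively. This gives the following non-asymptotic statement, from which Theorem 1 follows by substitution.

Fix any $\ell\in S_1$ with $B(\ell)\ne0$. Such an $\ell$ exists because $B\neq0$.

**Theorem 2.** *Assume $R>2$. Let $d\ge1$, let $I$ be as in (1), and put $a=\max_i a_i$ and $p=\lfloor\rho d\rfloor$. Let $q$ be an integer with*
$$\rho d\le q\le(\rho+\eta)d-a-m. \tag{3}$$
*Then $[z^q]G_{n,d,r}=0$, and multiplication by $\ell^p$ embeds $S_{q-p}$ in $(S/I)_q$. In particular,*
$$\operatorname{HF}_{S/I}(q)\ge\binom{q-p+N}{N}\ge\frac{(q-\rho d)^N}{N!}.$$

Section 2 proves both theorems and uses no result from the references.

## 2. The proof

A linear function on $S_1$ extends uniquely to a derivation of $S$. Hence the operator $B(\partial)$, obtained by replacing $X_j$ with $\partial_j=\partial/\partial x_j$, does not depend on the basis $x_1,\dots,x_n$ of $S_1$.

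**Lemma.** *Let $b\ge0$ and $t\ge1$ be integers, and let $f=\sum_iL_i^bf_i$ with $\deg f_i<mt$ for all $i$. If $\ell^{kt}$ divides $f$, then $f=0$.*

*Proof.* Put $D=B(\partial)^t$. In coordinates with $L_i=x_1$, every monomial of $B$ has degree at least $m$ in $X_2,\dots,X_n$. So every term of $D$ differentiates at least $mt$ times in $x_2,\dots,x_n$, and therefore kills $x_1^bf_i$. This holds for each $i$, so $Df=0$.

Now take coordinates with $\ell=x_1$. Then $D$ equals $B(\ell)^t\partial_1^{kt}$ plus terms of lower order in $\partial_1$. If $f\ne0$, write $f=x_1^jg$ with $j\ge kt$ and $x_1\nmid g$. Then
$$Df\equiv B(\ell)^t\,\frac{j!}{(j-kt)!}\,x_1^{j-kt}g\not\equiv0\pmod{x_1^{j-kt+1}},$$
a contradiction. ∎

*Proof of Theorem 2.* Since $1<\rho<2$, we have $d\le p<2d$. For $j\ge1$, the inequality $p+j>\rho d$ says that $p+j<R(p-d+j)$. Multiplying over $j=1,\dots,N$ gives
$$[z^p]\frac{(1-z^d)^r}{(1-z)^n}=\binom{p+N}N-r\binom{p-d+N}N<0.$$
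Thus $G_{n,d,r}$ vanishes in every degree at least $p$.

Put $b=d-a$ and $t=\lfloor\rho d/k\rfloor$, so that $kt\le p$. Every element of $I_q$ has the form $\sum_iL_i^bf_i$ with $f_i\in S_{q-b}$. By (2) and (3),
$$0<q-b\le m\Bigl(\frac{\rho d}{k}-1\Bigr)<mt.$$
By the Lemma, $I_q$ contains no nonzero multiple of $\ell^p$. ∎

*Proof of Theorem 1.* Put $\gamma=(\eta-\varepsilon)/3$ and
$$\lambda_-=\rho+\gamma,\qquad \lambda_+=\rho+2\gamma,\qquad d_0=\frac m\gamma,\qquad c=\frac{\gamma^N}{N!},\qquad c'=\frac{c\gamma}2.$$
Since $R>2$, we have $1<\rho<2\le\sigma$. So (2) gives $1<\lambda_-<\lambda_+<1+\rho/\sigma<2$.

For $d\ge d_0$ we have $a+m\le(\varepsilon+\gamma)d$. Hence every integer $q\in[\lambda_-d,\lambda_+d]$ satisfies (3), and also $q-\rho d\ge\gamma d$. Theorem 2 gives both assertions in degree $q$. The interval has length $\gamma d\ge1$, so it contains at least $\lfloor\gamma d\rfloor\ge\gamma d/2$ integers. This gives the bound on the sum. ∎

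## 3. Comparison and remarks

| Step | Proof in [5] | Proof above |
|---|---|---|
| Lower bound | Apolarity pairing, inverse system of the power ideal, and a subsystem of a fat-point system | Divisibility by a power of one linear form in $S$ |
| Auxiliary parameters | Multiplicity, exponent and residual degree chosen for each $(d,a,q)$, then estimated uniformly | One operator $D$ and one element $\ell^p$ for each $d$ |
| Vanishing of $G_{n,d,r}$ | Asymptotic expansion with a uniform error term on an interval | One exact inequality in one degree |
| Range of $d$ | All sufficiently large $d$ | Every $d$ in Theorem 2, and $d\ge3m/(\eta-\varepsilon)$ in Theorem 1 |

**Sources of the ideas.** The comparison with pure powers, the use of a power of $B$, and the threshold $\rho$ come from [5]. The first paragraph of the Lemma's proof is the transpose of the easy inclusion in the correspondence of [2]. The second is the classical uniqueness argument for the Cauchy problem on a non-characteristic hyperplane, here $\ell=0$. In three variables, Wang [6] uses the differential operator of a conic for a different purpose, the study of syzygies.

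**An example.** Take five general linear forms in three variables, and let $B$ be the smooth conic through their points. In suitable coordinates, $B(\partial)$ is the Laplacian $\Delta$. Let $I=(L_1^{13}M_1,\dots,L_5^{13}M_5)$, with arbitrary linear forms $M_i$.

Then $\Delta^{12}$ kills $I_{24}$, whereas $\Delta^{12}x_1^{24}=24!$. So $x_1^{24}\notin I$, although the untruncated Fröberg coefficient in degree $24$ is $325-330<0$. This is Shapiro's first counterexample. Its minimality and exact Hilbert series form a separate, computer-assisted result [5, Theorem 1.3], which we do not reprove.

**The degreewise estimate of [5] is retained.** Given $q\ge d$, apply the Lemma with $b=d-a$ and $t=\lceil(q-b+1)/m\rceil$. It gives $\operatorname{HF}_{S/I}(q)\ge\dim S_{q-kt}$, which is exactly the bound used in [5, §2.3]. So the Lemma also covers the longer intervals allowed by that proof.

**The hypothesis $\sigma\ge2$ can be weakened.** Theorem 1 holds for all $0\le\varepsilon<\eta$ under the assumption $\max(2,\sigma)<R$. Indeed, $B\ne0$ forces $\sigma\ge1$, so $\eta\le1$ by (2) and the exponents $d-a_i$ remain positive. Repeat the last proof with $\gamma=\min(\eta-\varepsilon,\,2-\rho)/3$. This choice gives $\lambda_+<2$ directly, and the remaining steps are unchanged.
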